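# ECLIPSES FROM ONE DECREASING ANGLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short proof of Montgomery's theorem that a bounded three-body motion with zero angular momentum and no triple collision becomes collinear infinitely often. Newton's law for a single body yields an angle that decreases at a definite rate between eclipses, yet is confined to an interval of length $\pi$. The proof treats all masses at once and uses only vector algebra and the derivative of the arctangent.*

## 1. The Eclipse Theorem.

Three point masses $m_1,m_2,m_3>0$ move in the plane or in space under Newtonian gravity. Write $x_i$ for their positions and $r_{ij}=|x_i-x_j|$ for their distances. The gravitational constant is $1$, and the center of mass rests at the origin. An *eclipse* is an instant at which the bodies lie on one line. A solution is *bounded* if a single constant $D$ bounds all the $r_{ij}$ at all times.

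**Theorem 1** (Montgomery [2001]). *If a three-body solution is bounded, has angular momentum zero, and never undergoes triple collision, then it has infinitely many eclipses.*

The statement was conjectured by Mark Levi. Lagrange's rotating equilateral triangle shows that the hypothesis on angular momentum is needed.

As in Montgomery's paper, binary collisions are permitted. Each one is an eclipse, and the solution is continued past it by Levi-Civita regularization. The only result we quote is the classical one behind this convention, Painlevé's theorem (see Siegel and Moser [1971], Chapter 1): *if a collision-free three-body solution cannot be extended as such beyond a finite time $T$, then as $t\to T$ the bodies tend to limiting positions, at least two of which coincide.* It serves only to keep the solution from stopping early.

## 2. Motivation and Earlier Proofs.

Theorem 1 is a first step toward coding orbits by their sequences of eclipses, and it has been proved several times.

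Montgomery [2001] derives an oscillator equation for a normalized area of the triangle. His proof uses the conformal geometry of the shape sphere and the dynamics near triple collision. Fujiwara, Fukuda, Kameyama, Ozaki and Yamada [2004] divide the area by the square root of the moment of inertia. They obtain an oscillator equation from a kinematic identity for similar triangles and the Lagrange–Jacobi identity, and then apply Sturm comparison. Montgomery [2019] treats $d+1$ bodies in $\mathbb R^d$, using the distance to the degenerate configurations and the curvature of shape space.

The closest work is that of Tsygvintsev. In [2023] he turns Newton's equations into a $2\times2$ matrix Riccati equation and shows that at zero angular momentum its solution has real eigenvalues. The resulting discriminant inequality lets him apply Sturm comparison to the square root of the area. In [2024] he makes the matrix equation symmetric by a change of basis and applies the Eschenburg–Heintze comparison theorem.

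Our equation (1) below amounts to one diagonal entry of that symmetric equation. What we add is that this entry alone proves the theorem, and that it can be read off from the acceleration of one body. We then need no matrix equation, eigenvalues, area, moment of inertia or comparison theorem.

The arctangent in section 5 is the classical Prüfer angle of Sturm theory. A different angle of this kind, built from shape coordinates, is used to find eclipses by Moeckel, Montgomery and Venturelli [2012].

## 3. Intuition and Jacobi Vectors.

Put $m=m_1+m_2$ and $M=m+m_3$. The Jacobi vectors are
$$u=x_2-x_1,\qquad v=x_3-\frac{m_1x_1+m_2x_2}{m},$$
and the corresponding reduced masses are $\mu=m_1m_2/m$ and $\nu=mm_3/M$. An eclipse occurs exactly when $u$ and $v$ are linearly dependent.

Bodies 1 and 2 both pull body 3 toward the line that joins them. If this line kept its direction, a bounded body 3 would have to fall onto it. But the line can turn, and in Lagrange's solution it turns so as to stay out of reach. At zero angular momentum, $u$ and $v$ must turn in opposite senses. The next theorem shows that such turning only helps the fall.

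## 4. A Decreasing Rate.

**Theorem 2.** *Consider a zero angular momentum solution on a time interval containing no eclipse. There are smooth real functions $a,b$ on this interval such that $\dot v=av+bu$, and they satisfy*
$$\dot a+a^2+\frac{\nu}{\mu}\,b^2=-k, \tag{1}$$
*where*
$$k=\frac Mm\left(\frac{m_1}{r_{13}^3}+\frac{m_2}{r_{23}^3}\right). \tag{2}$$

The rate $a$ is the component of $\dot v$ perpendicular to the line through bodies 1 and 2, divided by the height of body 3 above that line.

The same equation gives somewhat more than Theorem 1.

**Corollary.** *Theorem 1 remains true if only the smallest of the three distances is assumed bounded. In particular, boundedness may be replaced by negative energy.*

The negative energy case is known; see Montgomery [2007] and Tsygvintsev [2023].

## 5. Proof of Theorem 1.

We use Theorem 2, which is proved in section 7. Set $\omega=\sqrt{M/D^3}$. By (2) we have $k\ge\omega^2$. So on any interval without eclipses, (1) gives
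$$\dot a\le-(a^2+\omega^2), \tag{3}$$
that is,
$$\frac{d}{dt}\arctan\frac a\omega=\frac{\omega\,\dot a}{a^2+\omega^2}\le-\omega .$$
The arctangent stays between $-\pi/2$ and $\pi/2$. Hence **no interval without eclipses is longer than $\pi/\omega$.**

Suppose there were only finitely many eclipses, and choose a time $t_0$ after all of them. From $t_0$ on, the solution is collision-free. It cannot stop at a finite time, since by Painlevé's theorem it would stop at either a triple collision or a binary one. The first is excluded by hypothesis, and the second would be a further eclipse. So $(t_0,\infty)$ is an interval without eclipses, which we have just seen is impossible.

QED

The waiting time $\pi/\omega$ is the same as the one obtained by Montgomery [2019].

## 6. Proof of the Corollary.

Suppose $\min r_{ij}\le L$ at all times. Let $a_i,k_i$ be the functions of Theorem 2 when body $i$ plays the role of body 3, and put $A=(a_1+a_2+a_3)/3$. By (2), $k_i\ge m_j/r_{ij}^3$ for each $j\ne i$. So at every instant some $k_i$ is at least $m_*/L^3$, where $m_*$ is the least mass.

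Average the three versions of (1) and use $A^2\le(a_1^2+a_2^2+a_3^2)/3$. This gives
$$\dot A\le-A^2-\frac{m_*}{3L^3},$$
which has the form (3). The rest of section 5 applies unchanged.

If the energy $E$ is negative, then $\sum_{i<j}m_im_j/r_{ij}\ge|E|$, so we may take $L=\sum_{i<j}m_im_j/|E|$.

QED

## 7. Proof of Theorem 2.

In terms of the Jacobi vectors, the positions are
$$x_1=-\frac{m_3}{M}v-\frac{m_2}{m}u,\qquad x_2=-\frac{m_3}{M}v+\frac{m_1}{m}u,\qquad x_3=\frac mM v .$$
On substituting these into the angular momentum $\sum m_i\,x_i\times\dot x_i$, the mixed terms cancel. Our hypothesis therefore reads
$$\mu\,u\times\dot u+\nu\,v\times\dot v=0. \tag{4}$$

There is no eclipse, so $u$ and $v$ span a plane. It contains $\dot u$ and $\dot v$, as one sees by taking the dot product of (4) with $v$ and with $u$. We may thus write
$$\dot v=av+bu,\qquad \dot u=cv+du \tag{5}$$
with smooth coefficients. Equation (4) becomes $(\mu c-\nu b)\,u\times v=0$, so
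$$c=\frac\nu\mu\,b .$$

Now compute $\ddot v$ in two ways, writing $\equiv$ for equality up to a multiple of $u$. By (5),
$$\ddot v=\dot a\,v+a\,\dot v+\dot b\,u+b\,\dot u\equiv(\dot a+a^2+bc)\,v .$$
By Newton's law for body 3, and because $x_1-x_3\equiv x_2-x_3\equiv-v$,
$$\ddot v=\frac Mm\,\ddot x_3=\frac Mm\left(m_1\frac{x_1-x_3}{r_{13}^3}+m_2\frac{x_2-x_3}{r_{23}^3}\right)\equiv-k\,v .$$
Since $u$ and $v$ are independent, $\dot a+a^2+bc=-k$. With $c=(\nu/\mu)b$, this is (1).

QED

**Remark.** For planar motion, the identity $\dot a+a^2+bc=-k$ holds at any angular momentum. The hypothesis (4) is needed only to make $bc\ge0$. On Lagrange's rigidly rotating triangle $a$ is constant, and $bc=-k-a^2$ has the opposite sign.
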